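# The Decidability of Probabilistic Contextual Equivalence with Local State

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relational logics such as Clutch prove contextual equivalences between probabilistic programs that keep random values in dynamically allocated local state. For programs with a fixed finite memory, such equivalences can be decided by linear algebra. We show that allocation changes the problem. For closed, recursion-free programs with Boolean references and a fair coin, contextual equivalence at type `unit → unit → unit → bool` is undecidable, although it is decidable without the coin. With one argument fewer, it is Ackermann-hard.

We match this lower bound for *coset modules*: finite-state modules with mutable shared state and unboundedly many mutable objects, whose secrets are combined by group operations. Their equivalence problem is Ackermann-complete, and counting invariants are a complete proof method for it. We also decide equivalence for arbitrary finite-state operations when objects can be exposed, or are immutable random values. Decidability for unrestricted finite-state modules remains open.

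## 1 Introduction

Many facts about randomized code are best stated as equivalences. A cryptographic construction is secure if no client can tell it from an ideal version, and an optimization is correct if no client can notice it. Relational logics prove such statements with couplings. Clutch [Gregersen et al. 2024] does so for an ML-like language in which a random value may be drawn at one moment, kept in local state, and used much later. Its proofs are constructed by hand, and its authors name automation as future work. This paper asks when automation is possible at all.

For programs with a fixed finite memory, the answer is known. Such a program is a probabilistic automaton, and equivalence of these automata is decidable in polynomial time [Tzeng 1992]. Murawski and Ouaknine [2005] used this to decide a fragment of probabilistic Algol. Deterministic programs remain tractable even when they allocate: equivalence is decidable for closed finitary ML terms of every first-order type, although each partial application may create new cells [Cotton-Barratt, Hopkins, Murawski and Ong 2015].

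These two results do not combine. Consider the following module, parameterized by a bit $b$:

```
let z = ref b in
  take()   : draw r = flip(); z := !z ⊕ r; return a new object holding r
  give(x)  : if x still holds its r, then z := !z ⊕ r and erase r
  report() : return !z the first time, and false afterwards
```

If the client gives back every object before calling `report`, it learns $b$. If it keeps even one, it sees a fair coin. Whether $b$ is observable therefore depends on a condition on *all* objects. The program never checks this condition, and has no means of doing so.

We show that this effect determines the difficulty of the problem. Our contributions are:

- **Undecidability** of contextual equivalence for recursion-free Boolean programs of a fixed first-order type. A fair coin thus makes a decidable fragment of ML undecidable.
- **A decision procedure for coset modules**, with a matching Ackermannian lower bound. To our knowledge, it is the first for probabilistic programs with both mutable shared state and unboundedly many mutable secret objects.
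- **A complete proof method** for these modules that involves no probabilities.
- **Decision procedures for arbitrary finite-state operations** in two settings familiar from cryptography: objects that can be corrupted, and random oracles.

We fall short of a full classification in one place. For finite-state modules outside these three classes, we prove Ackermann-hardness but not decidability.

## 2 Key Ideas

Call a term *finitary* if it is simply typed and uses only unit, Booleans, products, Boolean references and `flip`, with no recursion or loops. Contexts are not restricted in this way.

**Theorem 2.1 (Undecidability).** *Contextual equivalence of closed finitary terms of type* `unit → unit → unit → bool` *is $\Pi^0_1$-complete. Hardness holds even if the two terms are promised to be either equivalent or distinguishable with certainty.*

Consequently, no sound, recursively axiomatized logic proves all the valid equivalences in this fragment.

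*A coin tests for zero.* Let the live objects of a program represent the tokens of a Petri net, and give each a random share as in the introduction. Then $b$ is observable exactly when the net can reach its final state with no tokens left. Comparing deterministic programs only asks whether some control state is reachable, which is the much easier coverability problem.

A third argument turns this one final test into arbitrarily many. Objects now belong to a parent closure, and closing the parent prevents its children from returning their shares. The final test succeeds only if every parent was empty when it was closed.

*Certifying what the client knows.* In a coset module (Definition 3.2), secrets lie in a finite abelian group. After any interaction they are uniformly distributed over the solutions of a linear system. This system can be arbitrarily large, but the next call touches only boundedly many of its variables.

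For each candidate value of those variables, either a solution shows that it is possible or a parity check shows that it is impossible. Both certificates attach a label from a finite set to each object, and both can be checked one call at a time. A Petri net can therefore guess them. A parity check must not involve any object that the client leaves untouched, and this requirement is the final test for zero.

**Theorem 2.2 (Decidability).** *Contextual equivalence of coset modules is decidable and Ackermann-complete. Hardness holds for one-bit secrets, and for closed finitary terms of type* `unit → unit → bool`.

The labels are guessed in advance, like prophecy variables. Gregersen et al. [2024, §7] show that prophecies are unsound alongside their coupling rules. That conflict does not arise here, because the system that makes the guesses no longer flips coins.

## 3 Preliminaries and the Language

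We use the language $F_{\mu,\mathrm{ref},\mathrm{rand}}$ of Gregersen et al. [2024]. It is a call-by-value language with general references, recursive and polymorphic types, and uniform sampling. We write $e \simeq e'$ if $\mathcal C[e]$ and $\mathcal C[e']$ terminate with the same probability for every well-typed context $\mathcal C$. Finite data is encoded by tuples of Booleans, and $B, B_i, B_i'$ range over such tuple types.

### 3.1 Interfaces and traces

An *interface type* is either a curried type $B_1 \to \dots \to B_n \to B$ or a signature

$$\exists \alpha.\ \prod_i \big(B_i \times \alpha^{k_i} \to B_i' \times \alpha^{n_i}\big).$$

A *handle* is a closure in the first case and a value of type $\alpha$ in the second. Handles are numbered in the order in which they are returned. A *call* lists an operation or closure, its data and handle arguments, and the data it returns. A *trace* is a finite sequence of calls.

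The *tester* of a trace $t$ evaluates the program, performs the calls of $t$, and diverges if a result differs from the listed one. Let $P_e(t)$ be its termination probability on $e$.

**Lemma 3.1.** *For closed terms $e, e'$ of an interface type, $e \simeq e'$ if and only if $P_e = P_{e'}$.*

*Proof.* Testers are well-typed contexts, which gives necessity.

For sufficiency, fix a context $\mathcal C$. Extend the language with a constant $\star$ of the type of $e$, and with constants for operations and handles. Each evaluation of $\star$ opens a new *instance*, with its own constants and, for a signature, its own base type in place of $\alpha$. Calls to these constants are answered from outside, with data and fresh handle constants. The extended language is type safe by the usual argument. Hence $\mathcal C[\star]$ never inspects a handle, and calls it or passes it only within its own instance.

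An execution of $\mathcal C[e]$ is an execution of $\mathcal C[\star]$ in which the constants stand for values produced by $e$. The term $e$ is closed and receives only data and its own handles, so each instance accesses only cells that it allocated itself. It returns only data and handles, so the context never accesses those cells. The termination probability of $\mathcal C[e]$ is therefore

$$\sum_H c(H) \prod_j P_e(t_j(H)).$$

Here $H$ ranges over the terminating executions of $\mathcal C[\star]$, $c(H)$ is the probability of the context's own random choices, and $t_j(H)$ is the trace of instance $j$. This sum depends on $e$ only through $P_e$. ∎

### 3.2 Modules

The *shape* $g$ of a call at a signature records the operation, its data argument, its data result, and which of its handle arguments coincide. It has some number $p$ of distinct argument objects and returns some number $n$ of new ones.

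A *finite-state module* consists of a finite set $Q$ of shared states, an initial shared state, a finite set $S$ of object states, and a table

$$T_g : (Q \times S^p) \times (Q \times S^{p+n}) \to \mathbb Q_{\ge 0}$$

for each shape $g$. For fixed arguments and a fixed starting state, the entries for all results and successor states sum to at most 1.

A module denotes a program that keeps the shared state in one reference and takes $\alpha$ to be a reference type. Each operation compares the locations of its arguments, reads the states, samples from the table, and writes back. It diverges with the remaining probability. There is no bound on the number of objects.

**Definition 3.2 (Coset module).** A *coset module* has $Q = Q_0 \times A$ and $S = S_0 \times A$, where $A$ is a finite abelian group. We call the two components *public* and *secret*. The initial secret is $0$. For each shape $g$ and each tuple $\sigma \in Q_0 \times S_0^p$ of public parts, one of the following holds:

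1. $T_g$ vanishes on all starting states with public parts $\sigma$.
2. There are successor public parts $\sigma'$, a rational $\kappa > 0$, and a coset $R$ of a subgroup of $A^{1+p} \times A^{1+p+n}$. From $(\sigma, a)$, the table gives weight $\kappa$ to each $(\sigma', a')$ with $(a, a') \in R$, and weight $0$ to everything else.

This covers code that samples uniform secrets, applies affine maps to them, returns some of the results, and branches only on public or returned data. Indeed, once the result is fixed, so is the path through the code. The secrets before and after the call are then related by an affine image of a coset, and all fibres of that image have the same size.

### 3.3 Counter systems

A *vector addition system with states* (VASS) has finitely many control states and counters. Each transition changes the control state, removes a fixed multiset of tokens from the counters, and then adds a fixed multiset. We use three known facts.

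- **(V1)** Reachability of a configuration is decidable [Mayr 1981], in Ackermannian time [Leroux and Schmitz 2019]. It is Ackermann-hard [Czerwiński and Orlikowski 2021; Leroux 2021]. By routine encodings, hardness holds when each transition adds or removes one token, and the source and target have distinct control states and zero counters.
- **(V2)** If a configuration is unreachable, then some Presburger-definable set contains the source, is closed under transitions, and excludes that configuration [Leroux 2010].
- **(V3)** Reachability of a control state is in EXPSPACE [Rackoff 1978].

## 4 The Decision Procedure

### 4.1 What the client knows

Fix a coset module and a trace $t$. Either $t$ meets case 1 of Definition 3.2 and has probability zero, or $t$ determines the public parts of all states. In the second case we describe the secrets by a network of *wires* and *boxes*.

There is one wire for each successive value of the shared secret, and one for each successive value of each object's secret. Each box constrains its wires to lie in a coset:

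- A start box emits the first shared wire and constrains it to $\{0\}$.
- Each call is a box, with $1+p$ incoming wires, $1+p+n$ outgoing wires, and the coset $R$ from the table.

Let $x$ be a tuple of $p$ distinct objects and let $c \in A^{1+p}$. We ask whether the shared secret and the secrets of $x$ can have the values $c$ after $t$. To express this, add an end box with coset $\{c\}$ on the corresponding last wires. Add an end box with coset $A$ on the last wire of every other object. Call the result $\mathrm{Sys}(t,x,c)$. Every wire leaves exactly one box and enters exactly one.

A *solution* assigns elements of $A$ to the wires so that every box is satisfied. Define

$$K(t,x) = \{c \in A^{1+p} : \mathrm{Sys}(t,x,c) \text{ has a solution}\}.$$

**Lemma 4.1.** *We have $P(t) > 0$ if and only if $K = K(t,x)$ is nonempty. In that case, let $\gamma$ be a call of shape $g$ on $x$, and let $\sigma$ be the public parts of the shared state and of $x$ after $t$. Then*

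$$\frac{P(t\gamma)}{P(t)} = \mathrm{next}(g,\sigma,K) := \kappa \cdot \frac{|R \cap (K \times A^{1+p+n})|}{|K|},$$

*where $\kappa$ and $R$ come from the table for $g$ and $\sigma$. In case 1 of Definition 3.2, we set $\mathrm{next}(g,\sigma,K) = 0$.*

*Proof.* Omit the end boxes. The solutions are then the possible histories of the secrets along $t$. Each has the same probability, namely the product of the constants $\kappa$ of the calls. If there are any solutions, they form a coset, and $K$ is a projection of it. All fibres of this projection have the same size, so conditionally on $t$ the projected secrets are uniform on $K$. Averaging the table over $K$ gives the formula. ∎

### 4.2 Certificates

Let $\hat A = \mathrm{Hom}(A, \mathbb Q/\mathbb Z)$ be the finite group of characters of $A$. Given a character $\chi_w$ for each wire $w$, define for each box $u$ the function

$$\delta_u(a) = \sum_{w \text{ leaving } u} \chi_w(a_w) \;-\; \sum_{w \text{ entering } u} \chi_w(a_w).$$

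The characters form a *refutation* if every $\delta_u$ is constant on the coset of $u$, and these constants have a nonzero sum.

**Lemma 4.2.** *A network has either a solution or a refutation, and not both.*

*Proof.* For any assignment $a$ to the wires, $\sum_u \delta_u(a) = 0$, because each wire contributes once with each sign. A solution therefore rules out a refutation.

Suppose there is no solution. Let $X$ be the product of the cosets of all boxes, so that an element of $X$ gives each wire one value at its source and one at its target. Let $\partial : X \to A^{\mathrm{wires}}$ take the difference of these two values. The image of $\partial$ is a coset that does not contain $0$.

Characters separate the points of a finite abelian group. Applying this to the quotient by the coset's subgroup, we obtain a character $(\chi_w)_w$ of $A^{\mathrm{wires}}$ that is constant and nonzero on the image. Its composite with $\partial$ is $\sum_u \delta_u$, viewed as a function on the product $X$. This sum is constant, so each summand is constant. ∎

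At an end box with coset $A$, constancy says that the incoming character is zero. This is the only condition that concerns objects outside $x$.

### 4.3 The counter system

Let $M$ and $M'$ be coset modules of the same signature, with groups $A$ and $A'$. Fix a shape $g$ with $p$ argument objects, and fix nonempty sets $K \subseteq A^{1+p}$ and $K' \subseteq A'^{\,1+p}$. We build a VASS $\mathcal V(g,K,K')$ that guesses a trace and certifies that these are the two sets of possible values.

There is a *track* for each $c \in A^{1+p}$. It is *primal* if $c \in K$ and *dual* otherwise. There are corresponding tracks for $M'$. A *label* consists of:

- a public part for each module;
- a group element for each primal track;
- a character for each dual track.

The VASS has one counter for each object label. Its control state holds a label for the shared wire and a running sum for each dual track. These sums lie in the finite group $\frac1N\mathbb Z/\mathbb Z$, where $N = |A|\,|A'|$. There are also two special states, *start* and *done*. The transitions are of four kinds.

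1. **Start.** Move from *start* to any shared label with the initial public parts and with $0$ on the primal tracks. The characters are arbitrary and the sums are zero.

2. **Call.** Choose a shape, remove tokens for its argument objects, add tokens for those objects and the new ones, and replace the shared label. The chosen labels must satisfy three conditions:
   - In each module, case 2 of Definition 3.2 applies and prescribes the new public parts.
   - On each primal track, the entries lie in the coset $R$.
   - On each dual track, $\delta$ is constant on $R$. This constant is added to the track's sum.

3. **Compare.** Remove $p$ tokens and move to *done*. Together with the shared label, these tokens must satisfy three conditions:
   - On the primal track for $c$, their entries equal $c$.
   - On the dual track for $c$, their characters $\chi$ satisfy $\mathit{sum} - \chi(c) \neq 0$.
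   - Their public parts $\sigma$ and $\sigma'$ satisfy $\mathrm{next}_M(g,\sigma,K) \neq \mathrm{next}_{M'}(g,\sigma',K')$.

4. **Discard.** In state *done*, remove any token whose characters are all zero.

The source is *start* and the target is *done*, both with zero counters.

**Theorem 4.3.** *$M \not\simeq M'$ if and only if some $\mathcal V(g,K,K')$ reaches its target.*

*Proof.* We first claim that $M \not\simeq M'$ if and only if there are a trace $t$ and a call $\gamma$ with

$$P(t) > 0, \qquad P'(t) > 0, \qquad P(t\gamma)/P(t) \neq P'(t\gamma)/P'(t). \tag{$*$}$$

If $(*)$ holds, then $P$ and $P'$ differ on $t$ or on $t\gamma$, and Lemma 3.1 applies. Conversely, both modules give the empty trace probability 1. So a shortest trace on which they differ has the form $t\gamma$, with $P(t) = P'(t)$. This common value is positive, since otherwise both modules would give $t\gamma$ probability zero.

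Suppose $(*)$ holds, and $\gamma$ has shape $g$ and argument objects $x$. Let $K$ and $K'$ be the sets $K(t,x)$ for the two modules. By Lemma 4.2, we can choose a solution for each primal track and a refutation for each dual track. These choices label all the wires. The calls of $t$ then give Call transitions, and by Lemma 4.1 the objects $x$ enable Compare. Every other object ends with zero characters, so its token can be discarded.

Conversely, take a run that reaches the target. Give each token an identity, which it keeps through the Call transitions that touch it. The run then spells out a trace $t$ with labelled wires, and Compare selects a tuple $x$ of distinct objects.

Each primal track is a solution of its network. Each dual track is a refutation: the start box contributes $0$, the call boxes contribute the running sum, the end box on $x$ contributes $-\chi(c)$, and all other last wires have zero characters because their tokens were discarded. By Lemma 4.2, $K$ and $K'$ are exactly the sets $K(t,x)$ of the two modules. Lemma 4.1 and the last condition of Compare now give $(*)$. ∎

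The number and size of these systems are elementary in the size of the tables. By (V1), this proves the upper bound in Theorem 2.2. Facts (V2) and (V3) give two further consequences.

**Corollary 4.4 (Complete proof method).** *Two coset modules are contextually equivalent if and only if every $\mathcal V(g,K,K')$ has a Presburger-definable inductive invariant that contains its source and excludes its target.*

**Corollary 4.5.** *For modules with trivial secret groups, and in particular for deterministic modules, equivalence is in EXPSPACE.*

*Proof.* There are no dual tracks, so every token can be discarded and it suffices to reach the control state *done*. The systems have size polynomial in the tables. ∎

## 5 Lower Bounds

Both reductions produce a pair of programs $e_0, e_1$ that differ only in a constant $b$. Each has a shared Boolean `z`, initially false, and uses two macros on an object cell `o`:

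```
mask(o, i) ≜ let r = flip() in o := live(i, r); z := !z ⊕ r
unmask(o)  ≜ let live(_, r) = !o in o := dead; z := !z ⊕ r
```

The argument of `mask` is always a new cell. Variables with a finite range abbreviate tuples of Boolean cells, and their case distinctions are finite conditionals. A conditional without a matching branch does nothing.

**Lemma 5.1 (Masking).** *Suppose that `z` is changed only by these macros, and that control flow depends on neither `z`, $b$ nor the bits `r`. Suppose also that every Boolean result is false, except for at most one* report*, which returns `!z` $\oplus\, b$.*

*Then $e_0 \simeq e_1$ if and only if no sequence of calls makes a report while no object is live. If such a sequence exists, it distinguishes $e_0$ from $e_1$ with certainty.*

*Proof.* Fix the sequence of functions called and their arguments. This determines whether a report is made and which objects are live at that time. The value of `z` is the sum modulo 2 of their bits, which are independent and uniform.

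If some object is live, the report is uniform for both values of $b$. If none is live, the report equals $b$. All other results are constant, so Lemma 3.1 gives the claim. ∎

### 5.1 Two arguments

Take a VASS as in (V1), with source state $q_0$, target state $q_f \ne q_0$, and transitions $\theta_1, \dots, \theta_m$. Each transition has the form $(q, +i, q')$ or $(q, -i, q')$. The client selects transitions by moving a cursor `j`. At position $0$, no transition is selected.

```
let pc = ref q0, j = ref 0, z = ref false in
λ_. let o = ref dead in
    (if !pc = qf and !j = 0 then pc := report
     else if θ[!j] = (!pc, +i, q') then (mask(o, i); pc := q'));
    λ_. if !pc = report then (pc := stop; !z ⊕ b)
        else begin
          (if !o = dead then j := (!j + 1) mod (m + 1)
           else if θ[!j] = (!pc, −i, q') and !o = live(i, _)
                then (unmask(o); pc := q'));
          false
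        end
```

Read counter $i$ as the number of live objects with index $i$. Until `pc` becomes `report`, every call either performs a legal transition or leaves the configuration unchanged. Afterwards, liveness never changes. A report with no live object therefore implies that the target is reachable.

Conversely, the client's first call returns a dead object. By calling that object, the client can move the cursor anywhere, and so it can follow any run and then report. By Lemma 5.1, $e_0 \not\simeq e_1$ if and only if the target is reachable.

Now regard the outer function as a constructor and the inner one as a unary operation. This gives a coset module with the same trace probabilities, with $A = \mathbb Z_2$ and tables of polynomial size. The proof of Theorem 2.2 is complete. ∎

### 5.2 Three arguments

We reduce from halting for deterministic two-counter machines started with zero counters, which is undecidable [Minsky 1967]. Each label $\ell$ carries one of three instructions:

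- $\mathsf{inc}(i,\ell')$ increments counter $i \in \{1,2\}$ and goes to $\ell'$.
- $\mathsf{test}(i,\ell',\ell'')$ goes to $\ell'$ if counter $i$ is zero, and otherwise decrements it and goes to $\ell''$.
- $\mathsf{halt}$ stops the machine.

We may assume that the machine empties both counters with test loops before it halts.

The first application of the program creates an *epoch*, the second creates an object belonging to that epoch, and the third uses the object. The variable `pc` holds a label, `stop`, or a request $\mathsf{open}(i,\pi)$ to open an epoch for counter $i$ and continue with $\pi$. It takes finitely many values. We write `I(!pc)` for the current instruction, if `pc` holds a label.

```
let pc = ref open(1, open(2, ℓ0)), z = ref false in
λ_. let ep = ref closed in
    (if !pc = open(i, π) then (ep := i; pc := π));
    λ_. let o = ref dead in
        (if I(!pc) = inc(i, ℓ') and !ep = i
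           then (mask(o, i); pc := ℓ')
         else if I(!pc) = test(i, ℓ', ℓ'') and !ep = i
           then (ep := closed; pc := open(i, ℓ')));
        λ_. if I(!pc) = halt then (pc := stop; !z ⊕ b)
            else begin
              (if I(!pc) = test(i, ℓ', ℓ'') and !ep = i and !o = live(_, _)
                 then (unmask(o); pc := ℓ''));
              false
            end
```

Whenever `pc` holds a label, exactly one epoch holds $1$ and exactly one holds $2$. Let $n_i$ be the number of live objects in the epoch that holds $i$. An increment adds one to $n_i$. A decrement requires $n_i > 0$ and subtracts one. The zero branch closes the epoch, after which a new one is opened with $n_i = 0$.

The program can therefore deviate from the machine in only one way, by taking a zero branch while $n_i > 0$. A closed epoch never reopens, so in that case its live objects stay live forever. Hence a report with no live object implies that the machine halts.

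Conversely, suppose that the machine halts. The client follows its run and reaches `halt` with no live object. The last zero test has returned a closure, which the client calls to obtain the report.

By Lemma 5.1, $e_0 \simeq e_1$ if the machine does not halt, and the two are distinguishable with certainty if it does. For the upper bound, finitary terms have computable rational trace probabilities. Their inequivalence is thus recursively enumerable by Lemma 3.1. This proves Theorem 2.1. ∎

## 6 Beyond Coset Modules

The lower bound of §5.1 uses objects that are both hidden and mutable. Removing hiddenness, or making the objects immutable independent samples, gives decidability without any algebraic condition on the operations.

### 6.1 Objects that can be exposed

Call two finite-state modules *exposable* if they have the same set $S$ of object states, and both have an operation that returns the state of its argument and changes nothing. This models a client that can corrupt any object. The shared states remain hidden and may differ between the modules.

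**Theorem 6.1.** *Contextual equivalence of exposable modules is decidable.*

*Proof.* Let $D = Q \sqcup Q'$. For a trace $t$ with $m$ objects, define $v_t \in \mathbb Q^{D \times S^m}$ as follows. The entry at $(q, \vec s)$ is the probability that the module to which $q$ belongs produces $t$ and ends in that state.

A *constraint* of arity $k$ is a linear functional on $\mathbb Q^{D \times S^k}$. An *extension* of a constraint is obtained by inserting further positions that hold fixed object states, and then permuting the positions. A constraint is *valid* if its extensions vanish on every $v_t$ of matching arity.

Let $\beta$ be the constraint of arity $0$ with coefficient $+1$ on $Q$ and $-1$ on $Q'$. If $\beta$ is valid, summing over object states gives $P = P'$. If $P = P'$, then appending calls that expose all objects shows that $\beta$ is valid. It therefore suffices to decide the validity of $\beta$.

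A *preimage* of a constraint $\varphi$ under a shape $g$ is formed in three steps:

1. Take an extension of $\varphi$ with at most $p+n$ new positions.
2. Designate $p+n$ of its positions as the outputs of $g$.
3. Compose with the two tables for $g$.

Each constraint has finitely many preimages, and the preimages of a valid constraint are valid. Moreover, *any* extension of $\varphi$, composed with $g$, is an extension of a preimage, because new positions that are not outputs of $g$ are unaffected by the call.

Start with $\Phi = \{\beta\}$, and let $\langle\Phi\rangle_k$ be the span of the arity-$k$ extensions of members of $\Phi$. Order the coordinates of each arity lexicographically. While some preimage $\psi$ of a member lies outside $\langle\Phi\rangle_k$, where $k$ is its arity, reduce $\psi$ modulo $\langle\Phi\rangle_k$ and add it to $\Phi$. Here reducing means subtracting elements of that space until the leading coordinate of $\psi$ is not the leading coordinate of any of them.

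Inserting fixed letters at fixed positions preserves the lexicographic order. So the leading coordinate of a new member never contains that of an earlier member as a subword with the same element of $D$. By Higman's lemma [1952], the loop terminates.

If $\beta$ is valid, so is every member of $\Phi$. In particular, the members of arity $0$ vanish on the initial vector. Conversely, suppose that they do. Since $\Phi$ is closed under preimages up to span, induction on $t$ shows that all extensions of its members vanish on $v_t$. This finite test therefore decides the validity of $\beta$. ∎

### 6.2 Random oracles

An *oracle module of range $m$* has $m$ object states and a constructor that samples an object's state uniformly, without touching the shared state. The other operations neither create nor modify objects. They depend only on the states of their arguments, and not on which arguments coincide. They may use the shared state arbitrarily.

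Objects thus act as the keys of a hidden random function on an infinite domain. Modules of ranges $m$ and $m'$ can both be regarded as having range $mm'$.

**Theorem 6.2.** *Two oracle modules of range $m$ are contextually equivalent if and only if they agree on all traces with at most $m$ objects. Their equivalence is therefore decidable.*

*Proof.* Only sufficiency needs an argument. Fix a sequence of non-constructor calls, leaving the handle arguments unspecified. For an assignment $h$ of states to the argument positions, let $F(h)$ be the difference between the two modules' probabilities of producing the listed results.

Specifying the handles amounts to choosing a partition $\pi$ of the positions. The difference between the two trace probabilities is then

$$m^{-|\pi|} \sum_{\rho \sqsupseteq \pi} F^{=}(\rho), \qquad\text{where}\quad F^{=}(\rho) = \sum_{\ker h = \rho} F(h),$$

and $\rho$ ranges over the coarsenings of $\pi$. By hypothesis, this difference is zero when $|\pi| \le m$. Induction on $|\pi|$ gives $F^{=}(\pi) = 0$ for all such $\pi$. When $|\pi| > m$, no $h$ has kernel $\pi$, so again $F^{=}(\pi) = 0$. The difference thus vanishes for every partition.

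With at most $m$ objects, each module is a finite probabilistic automaton, and Tzeng's algorithm applies. ∎

## 7 Case Studies

### 7.1 Lazy and eager coins

The opening example of Gregersen et al. [2024] compares a coin flipped on creation with one flipped on first use. Factories that produce unboundedly many such coins are coset modules over $\mathbb Z_2$.

The eager constructor has the uniform secret as its output, and reading the value $y$ has the constraint $a = a' = y$. A lazy coin also has a public flag. Its first reading has weight $\kappa = 1/2$ and the constraint $a' = y$, and later readings behave as in the eager version.

Both factories remain coset modules if we add operations that XOR coins into one another or into a shared accumulator. Theorem 2.2 decides every equivalence between such variants.

### 7.2 Chains of one-time pads

In this example, each object holds a bit and a public tag, which is L, R or dead. The module $\mathit{chain}_b$ has three operations:

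- `pair()` returns an L-object and an R-object that hold the same fresh bit.
- `msg()` returns an L-object that holds $b$.
- `xor(x, y)`, on an L-object and an R-object, returns the sum of their bits, then tags both as dead and clears them. On other arguments, it does nothing and returns false.

A client can obtain $b \oplus k_1,\ k_1 \oplus k_2,\ k_2 \oplus k_3, \dots$, in any order and with chains of any length. We show that $\mathit{chain}_0 \simeq \mathit{chain}_1$.

Take the network of a trace, and end every last wire with a box whose coset is $A$. Consider characters for which every $\delta_u$ is constant. Call a wire of a live object *marked* if its character is nonzero. Constancy has the following consequences:

- `pair` marks both of its outputs or neither.
- A successful `xor` has both of its inputs marked or neither.
- Other uses of a live object preserve its mark.
- No marked wire reaches an end box.

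So the number of marked L-objects minus the number of marked R-objects is unchanged by every call except `msg`, which can only increase it. This number is zero at the start and at the end. Hence no `msg` box has a marked output.

The two networks differ only by translations at the `msg` boxes, so they have the same refutations. By Lemma 4.2, either both have solutions or neither does. If both do, the solution sets are cosets of the same subgroup and have the same size. The constants $\kappa$ also agree, so the trace probabilities are equal.

Corollary 4.4 says that counting arguments of this general kind always suffice for coset modules.

## 8 Related Work

*Program logics.* Clutch [Gregersen et al. 2024] is our starting point, and we use its language and its notion of equivalence. Approxis [Haselwarter et al. 2025] adds approximate reasoning, and Elton [Li et al. 2026] bounds error probabilities against unknown clients. Bizjak and Birkedal [2015] give logical relations for probabilistic programs with state, and Sangiorgi and Vignudelli [2016] give environmental bisimulations. These methods apply to far more programs than our procedures do, but they are not algorithms. Theorem 2.1 shows that this is unavoidable already for finitary first-order terms.

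*Deciding probabilistic equivalence.* Murawski and Ouaknine [2005] and Kiefer et al. [2011] decide equivalence by translating programs into finite probabilistic automata. Bojańczyk et al. [2021] decide equivalence of weighted automata with finitely many registers over an infinite alphabet. Neither setting allows separate mutable state for each of unboundedly many objects.

*Automata over data.* Class memory automata keep a finite state for each name in their input [Björklund and Schwentick 2010]. Their emptiness problem corresponds to Petri net reachability when acceptance constrains all names, and to coverability when it does not [Cotton-Barratt, Murawski and Ong 2015]. For nested names, the first kind of acceptance leads to undecidability [Björklund and Bojańczyk 2007], and our epochs follow that pattern. Cotton-Barratt, Hopkins, Murawski and Ong [2015] decide deterministic first-order ML using the second kind. Their contexts include the testers of Lemma 3.1, so their equivalence agrees with ours on these terms. What is new in §5 is that a coin implements the first kind of acceptance inside a program.

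*Linear cryptographic constructions.* Linicrypt [Carmer and Rosulek 2016] decides indistinguishability for straight-line linear programs with a random oracle. Barthe, Jacomme and Kremer [2020] study equivalence of probabilistic programs over finite fields, uniformly in the size of the field. We fix the group, and instead allow unbounded interaction and allocation. Lemma 4.2 is the usual duality for linear systems. Our contribution is to certify the client's exact knowledge by a single run of a counter system.

*Techniques in §6.* The proof of Theorem 6.1 is a linear version of the backward algorithm for well-structured systems [Abdulla et al. 1996]. Its termination argument follows the use of Higman's lemma by Sam and Snowden [2017]. Theorem 6.2 uses inversion over partitions, as is familiar from homomorphism counting [Lovász 1967].

## 9 Conclusion

A fair coin lets a program make its observable behaviour depend on all of its objects at once. For finitary first-order programs, this makes equivalence Ackermann-hard with two arguments and undecidable with three. For coset modules, Petri net reachability is also sufficient, and yields both an algorithm and a complete proof method.

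The remaining question is whether equivalence is decidable for all finite-state modules. Our certificates rely on the client's knowledge of finitely many objects taking only finitely many forms, which fails for general transition probabilities. By Theorem 2.2, any algorithm for the general case must at least solve Petri net reachability.
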